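\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\nx{\operatorname{next}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal ranges for pair correlation statistics]{Optimal ranges for pair correlation statistics of mixing interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scales on which the pair correlation statistics of a typical orbit of a mixing interval map agree with those of an i.i.d.\ sequence. Our only mixing assumption is polynomial decay of correlations for $BV$ against $L^\infty$. The range of scales is explicit in terms of the mixing rate, the correlation dimension and the early return exponent, and examples show that it cannot be extended beyond its endpoint. This strengthens both main theorems of Baker and Todd, and answers their question about polynomially mixing systems. For two orbits of rapidly mixing systems we give a criterion which is necessary and sufficient up to factors of $n^\eps$. For Manneville--Pomeau maps we find exactly which polynomial scales give i.i.d.\ behaviour.
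\end{abstract}

\maketitle

\section{Introduction}

At any fixed scale, a typical orbit of an ergodic system is distributed like an i.i.d.\ sample from the invariant measure. Pair correlation statistics test this resemblance at scales which shrink as the orbit grows. For a map $T$ of $X\subset[0,1]$ preserving a probability measure $\mu$, let
\[
S_n(r)=\#\{0\le i\ne j<n:|T^ix-T^jx|\le r\},\qquad \Gamma_\mu(r)=\int\mu(B(z,r))\,d\mu(z).
\]
An i.i.d.\ sample has on average about $n^2\Gamma_\mu(r)$ such pairs. So we ask for which $\beta>0$ it is true that, for $\mu$-almost every $x$ and all $s>0$,
\begin{equation}
S_n(s/n^\beta)\sim n^2\,\Gamma_\mu(s/n^\beta).\tag{$P_\beta$}
\end{equation}
For two systems $(X,T_i,\mu_i)$, $i=1,2$, we similarly put
\[
\hat S_n(r)=\#\{0\le i,j<n:|T_1^ix-T_2^jy|\le r\},\quad \Gamma_{\mu_1,\mu_2}(r)=\int\mu_1(B(z,r))\,d\mu_2(z),
\]
and write $(\hat P_\beta)$ for the corresponding statement about $(\mu_1\times\mu_2)$-almost every $(x,y)$.

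For Lebesgue measure, $(P_1)$ is the Poissonian pair correlation property. Rudnick and Zaharescu \cite{RZ1,RZ2} established it for multiplication by an integer modulo one, and random walks on the circle are treated in \cite{FGW}. The related problem of the shortest distance between orbit points is studied in \cite{BLR,KKPT,RT,Sh,Z}.

The first results for general interval maps are due to Baker and Todd \cite{BT}. They assume exponential mixing for $BV$ against $L^\infty$ and a regularity property of $\Gamma$ called continuous mean scaling. Writing $C_\mu$ and $C_{\mu_1,\mu_2}$ for correlation dimensions, their Theorem A gives $(\hat P_\beta)$ when $\beta C_{\max}<2$, where $C_{\max}=\max_i(2C_{\mu_1,\mu_2}-C_{\mu_i})$. Their Theorem B assumes in addition exponential $4$-mixing for intervals, and gives $(P_\beta)$ when
\begin{equation}\label{eq:BT}
\beta C_\mu<2,\qquad \beta(C_\mu-D_\mu)<1,\qquad \beta(C_\mu-F_\mu)<1.
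\end{equation}
Here $D_\mu$ is the early return exponent and $F_\mu$ is the Frostman dimension. They also show that $(P_1)$ fails for Manneville--Pomeau maps with parameter $\alpha>1/2$. They close by asking whether polynomial decay of correlations is enough when $\beta$ is small.

In this paper we show that it is, and we find the best possible range of $\beta$ for every rate of decay.

\subsection{Definitions and main theorems}

Throughout, maps are Borel, balls are closed and invariant measures have no atoms.

\begin{definition}
Let
\[
a(k)=\sup\Bigl|\int\1_I\cdot\phi\circ T^k\,d\mu-\mu(I)\int\phi\,d\mu\Bigr|,
\]
where the supremum is over intervals $I$ and functions with $\|\phi\|_\infty\le1$. We say that $(X,T,\mu)$ has \emph{mixing rate} $p\in(0,\infty)$ if $a(k)\lesssim k^{-p}$. It has mixing rate $\infty$ if this holds for every finite $p$.
\end{definition}

This is essentially a dependence coefficient of Rio \cite{Rio}; see also \cite{DGM}. Exponential mixing for $BV$ against $L^\infty$ implies rate $\infty$. We set
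\[
\kappa=\kappa(p)=\min\Bigl\{p,\frac{2p}{p+1}\Bigr\},\qquad \theta=\theta(p)=\max\Bigl\{0,\frac{p-1}{p+1}\Bigr\},
\]
with $\kappa(\infty)=2$ and $\theta(\infty)=1$. The \emph{upper correlation dimension} is $\overline C_\mu=\limsup_{r\to0}\log\Gamma_\mu(r)/\log r$. We write $C_\mu$ when the limit exists, and define $C_{\mu_1,\mu_2}$ in the same way. The \emph{early return exponent} is
\[
D_\mu=\liminf_{r\to0}\frac{\log\eta(r)}{\log r},\qquad\text{where }\ \eta(r)=\sup_{k\ge1}\mu\{x:|T^kx-x|\le r\}.
\]
Mixing implies $\eta\ge\Gamma_\mu$ (see Section~\ref{ssec:counters}), so $0\le D_\mu\le\overline C_\mu$. We allow $D_\mu=0$.

For two systems we abbreviate $\Gamma=\Gamma_{\mu_1,\mu_2}$ and $\Gamma_*=\max\{\Gamma_{\mu_1},\Gamma_{\mu_2}\}$. We let $\Gamma(r)\Delta(r,t)$ be the $(\mu_1\times\mu_2)$-measure of
\[
\bigl\{(x,y):|x-y|\le r,\ \max\{\mu_2(B(x,r)),\mu_1(B(y,r))\}>t\,\Gamma(r)\bigr\}.
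\]

\begin{maintheorem}\label{thm:A}
Suppose that both systems have mixing rate $p\in(0,\infty]$, and let $\eps>0$.
\begin{enumerate}
\item[(a)] Almost surely, $\hat S_n(r)\sim n^2\Gamma(r)$ uniformly over all $r$ with $n^{\kappa-\eps}\Gamma(r)^2\ge\Gamma_*(r)$. In particular, if the correlation dimensions exist then $(\hat P_\beta)$ holds whenever $\beta C_{\max}<\kappa$.
\item[(b)] If $p=\infty$, the same holds uniformly over all $r$ with $n^{2-\eps}\Gamma(r)\ge1$ and $\Delta(r,n^{1-\eps})\le n^{-\eps}$.
\item[(c)] Conversely, if $\hat S_n(r_n)/(n^2\Gamma(r_n))\to1$ in probability, then $\liminf n^2\Gamma(r_n)\ge1$ and $\Delta(r_n,n^{1+\eps})\to0$.
\end{enumerate}
\end{maintheorem}

In Section~\ref{ssec:bern} we use (b) and (c) to compute the critical exponent for two Bernoulli measures. It can exceed $2/C_{\max}$, and it can be smaller than $2/C_{\mu_1,\mu_2}$.

\begin{maintheorem}\label{thm:B}
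Suppose that $(X,T,\mu)$ has mixing rate $p\in(0,\infty]$, and let $\eps>0$. Then almost surely $S_n(r)\sim n^2\Gamma_\mu(r)$ uniformly over all $r$ with
\[
n^{\kappa-\eps}\Gamma_\mu(r)\ge1\quad\text{and}\quad n^{1-\eps}\Gamma_\mu(r)\ge\eta(r)^\theta.
\]
In particular, $(P_\beta)$ holds whenever
\begin{equation}\label{eq:range}
\beta\,\overline C_\mu<\kappa\qquad\text{and}\qquad\beta(\overline C_\mu-\theta D_\mu)<1.
\end{equation}
\end{maintheorem}

For $p=\infty$ this contains \cite[Theorem B]{BT}. It needs neither $4$-mixing, nor continuous mean scaling, nor the existence of $C_\mu$, nor the last inequality in \eqref{eq:BT}. For every $p$, mixing alone gives $(P_\beta)$ when $\beta\overline C_\mu<\min\{p,1\}$. If $\mu$ has a bounded density, then any $p>1$ together with any $D_\mu>0$ gives $(P_1)$.

Our next theorem shows that neither inequality in \eqref{eq:range} can be relaxed, whatever the values of $p$ and $D_\mu/C_\mu$.

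\begin{maintheorem}\label{thm:C}
Let $p\in(0,\infty]$, $d\in[0,1]$ and $b>0$. In each of the following cases there is a system with mixing rate $p$, exponentially mixing if $p=\infty$, which has the stated properties for $\beta=b/C_\mu$.
\begin{enumerate}
\item[(a)] If $b>\kappa$ or $b(1-\theta d)>1$: $C_\mu=1/2$, $D_\mu\ge dC_\mu$ and $(P_\beta)$ fails.
\item[(b)] If $b>\kappa$: $C_\mu>0$ and $(\hat P_\beta)$ fails for two copies of the system.
\end{enumerate}
\end{maintheorem}

This is optimality over the class of all systems; the maps we build for (a) are not piecewise smooth, and we do not decide the endpoints of \eqref{eq:range}. A particular system may do better than \eqref{eq:range}. For the standard slowly mixing example we have a complete answer.

\begin{maintheorem}\label{thm:D}
For $\alpha\in(0,1)$ let $Tx=x(1+2^\alpha x^\alpha)$ on $[0,1/2]$ and $Tx=2x-1$ on $(1/2,1]$, and let $\mu$ be the absolutely continuous invariant probability measure. Then $(P_\beta)$ holds if and only if either $\alpha<1/2$ and $\beta<2$, or $\alpha\ge1/2$ and $\beta<1$.
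\end{maintheorem}

The proofs in \cite{BT} expand the second moment of $S_n$, which is where $4$-mixing enters. We instead write $S_n$ as a short sum of inner products of occupation vectors. We show that mixing for single intervals controls these vectors in the Euclidean norm, with no dependence on their dimension. We then estimate the inner products in $L^1$ by a martingale argument.

\medskip
\textit{Structure of the paper:} Section~\ref{sec:prelim} contains preliminary reductions and Section~\ref{sec:moments} the moment estimates. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:two} and~\ref{sec:one}. Section~\ref{sec:apps} treats Bernoulli measures and proves Theorems~\ref{thm:D} and~\ref{thm:C}.

\textit{Notation:} We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Such constants never depend on $n$, on $r$ or on the dimension of a vector. We write $f\sim g$ if $f/g\to1$. A quantity is \emph{polynomially small} if it is $O(n^{-c})$ for some $c>0$. The Euclidean norm is $|\cdot|$, and for $1<p<\infty$ we put $q=p/(p-1)$.

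\section{Preliminaries}\label{sec:prelim}

\subsection{Almost sure convergence}

Our first lemma takes the place of continuous mean scaling.

\begin{lemma}\label{lem:mono}
Let $S_n(r)\ge0$ be random variables which are non-decreasing in $n$ and in $r$. Let $G:(0,\infty)\to[0,1]$, and let $\mathcal R_n$ be sets of radii on which $G\gtrsim n^{-2}$. Suppose that for every $\delta>0$ the probability
\[
\P\bigl(|S_{n'}(r)-n'^2G(r)|>\delta n'^2G(r)\bigr)
\]
is polynomially small, uniformly over $r\in\mathcal R_n$ and $n/2\le n'\le2n$. Then almost surely $S_n(r)\sim n^2G(r)$ uniformly over $r\in\mathcal R_n$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/2)$ and let $n_j=\lfloor(1+\delta)^j\rfloor$. For $l\ge0$ let $\mathcal R_{j,l}$ consist of those $r\in\bigcup_{n_j\le n\le n_{j+1}}\mathcal R_n$ with $(1+\delta)^{-l-1}<G(r)\le(1+\delta)^{-l}$. For each $j$, only $O(j)$ of these sets are non-empty. The events
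\[
\{S_{n_{j+1}}(r)>(1+\delta)^{1-l}n_{j+1}^2\},\qquad r\in\mathcal R_{j,l},
\]
are nested. So the probability of their union is the supremum of their probabilities, which is $O(n_j^{-c})$. The same applies to the events $\{S_{n_j}(r)<(1-\delta)(1+\delta)^{-l-1}n_j^2\}$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $j$. Then for $n_j\le n\le n_{j+1}$ and $r\in\mathcal R_n$,
\[
\tfrac{1-\delta}{1+\delta}\,n_j^2G(r)\le S_n(r)\le(1+\delta)^2n_{j+1}^2G(r).
\]
Now let $\delta\to0$ along a sequence.
\end{proof}

In our applications it is enough to check the hypothesis for $n'=n$ on slightly larger sets of radii, for instance those obtained by halving $\eps$.

\begin{remark}\label{rem:fail}
We will use two ways of disproving convergence. First, an integer divided by $n^2\Gamma$ is either $0$ or at least $1/(n^2\Gamma)$. So it can only tend to $1$ if $\liminf n^2\Gamma\ge1$. Second, if $0\le Y_n\to1$ in probability and $\P(E_n)\to1$, then $\liminf\E(Y_n\1_{E_n})\ge1$.
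\end{remark}

\subsection{Decomposing the strip}

Let $\mathcal D_r=\{(x,y):|x-y|\le r\}$. A \emph{matching} is a finite family of rectangles $I_\iota\times J_\iota$, where the $I_\iota$ are pairwise disjoint intervals of length at most $r$, and so are the $J_\iota$. With $m_\iota=\mu_1(I_\iota)$ and $m'_\iota=\mu_2(J_\iota)$, the matching has measure $\ip m{m'}$, and
\begin{equation}\label{eq:mnorm}
|m|^2\le\Gamma_{\mu_1}(r),\qquad|m'|^2\le\Gamma_{\mu_2}(r).
\end{equation}
The next lemma is a multiscale version of the conditioning argument in \cite[Section 3.1]{BT}.

\begin{lemma}\label{lem:match}
For every $K\ge1$ there are $2K+1$ \emph{inner} matchings, whose rectangles are pairwise disjoint and lie in $\mathcal D_r$, and two \emph{outer} matchings of total measure at most $2^{2-K}$, which together cover $\mathcal D_r\cap[0,1]^2$.
\end{lemma}

\begin{proof}
Let $P$ run over the intervals $[tr,(t+1)r)$, $t\in\mathbb Z$, which meet $[0,1]$. The squares $P\times P$ form one inner matching. What remains is covered by the triangles $\{(x,y'+r):x,y'\in P,\ y'\le x\}$ and their mirror images.

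Cut each $P$ into half-open intervals $P^-<P^+$ of equal mass for the measure $E\mapsto\mu_1(E)+\mu_2(E+r)$. The triangle over $P$ is the disjoint union of $P^+\times(P^-+r)$ and the triangles over $P^-$ and $P^+$. Repeating this $K$ times produces $K$ inner matchings. The remaining triangles lie in squares $P'\times(P'+r)$ with $\mu_2(P'+r)\le2^{1-K}$. These form a matching of measure at most $2^{1-K}$. The mirror images are treated in the same way.
\end{proof}

Whenever $\Gamma(r)$ is bounded below by a power of $n$, we take $K\asymp\log n$ so that the outer matchings have measure at most $\Gamma(r)/n$. Note also that $\mathcal D_r$ is covered by the three matchings $\{P\times(P+ir)\}$, $|i|\le1$, so $\Gamma\le3\Gamma_*$ by \eqref{eq:mnorm}.

\subsection{Counters}\label{ssec:counters}

Let $\sigma$ be a measure preserving map of a probability space $(\Omega,\F,\P)$. Let $\E_t$ denote conditional expectation with respect to $\F_t=\sigma^{-t}\F$; these $\sigma$-algebras decrease with $t$. A \emph{counter} is a random vector $e$ whose values are $0$ or standard basis vectors. We write $m=\E e$ and $e_t=e\circ\sigma^t$. The counter has \emph{rate} $p<\infty$, with constant $A$, if
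\[
\E|\E_ke-m|^2\le A(k+1)^{-p}\qquad\text{for all }k\ge0.
\]

\begin{lemma}\label{lem:l2}
Let $\Theta$ be a real random variable whose law has no atoms. Let $e=(\1_{I_\iota}(\Theta))_\iota$, for finitely many disjoint intervals $I_\iota$. Then
\[
\E|\E_ke-m|^2\le8\sup_x\E\bigl|\E_k\1_{\{\Theta\le x\}}-\P(\Theta\le x)\bigr|.
\]
\end{lemma}

\begin{proof}
Composing $\Theta$ with its distribution function and adding intervals, we may assume that $\Theta$ is uniform on $[0,1]$ and that the $I_\iota=(u_{\iota-1},u_\iota]$ partition $(0,1]$. Using a regular conditional distribution, put $G(u)=\P(\Theta\le u\mid\F_k)-u$ and $H=G|G|$. Almost surely $G(0)=G(1)=0$ and $G(u)+u$ is non-decreasing. We claim that
\begin{equation}\label{eq:H}
H(s)-H(t)\le2\int_s^t|G(u)|\,du\qquad\text{for }s<t.
\end{equation}
We may assume $G(s)>G(t)$. Let $c$ be the point of $[G(t),G(s)]$ closest to $0$. If $G(s)>c$, then $G(u)\ge G(s)-(u-s)\ge0$ on $[s,s+G(s)-c]$. If $G(t)<c$, then $G(u)\le G(t)+(t-u)\le0$ on $[t-c+G(t),t]$. These two intervals do not overlap, because $t-s\ge G(s)-G(t)$. Hence $\int_s^t|G|\ge\int_{G(t)}^{G(s)}|v|\,dv$, which is \eqref{eq:H}.

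For real $x,y$ we have $(x-y)^2\le2\bigl|x|x|-y|y|\bigr|$. As the increments of $H$ sum to zero,
\[
|\E_ke-m|^2=\sum_\iota\bigl(G(u_\iota)-G(u_{\iota-1})\bigr)^2\le4\sum_\iota\bigl(H(u_{\iota-1})-H(u_\iota)\bigr)^+\le8\int_0^1|G|.
\]
Taking expectations completes the proof.
\end{proof}

For a system $(X,T,\mu)$ and $\Theta(x)=x$, the supremum in Lemma~\ref{lem:l2} is at most $a(k)$. So if the system has mixing rate $p<\infty$, the two sides of any matching define counters $e,e'$ of rate $p$, with a constant independent of the matching. Also $\ip{e_i}{e'_j}$ is the indicator of the event that $(T^ix,T^jx)$ lies in the matching.

For any two counters of rate $p$,
\begin{equation}\label{eq:cov}
|\E\ip{e_0}{e'_k}-\ip m{m'}|=|\E\ip{\E_ke-m}{e'_k}|\le A^{1/2}(k+1)^{-p/2}.
\end{equation}
Summing over the inner matchings and letting $k\to\infty$, then $K\to\infty$, shows that $\eta\ge\Gamma_\mu$.

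\section{Moment estimates}\label{sec:moments}

In this section constants depend only on $p$ and $A$. The set $U$ is an interval of at most $\ell$ consecutive times. We write $N=\sum_{t\in U}e_t$ and $\bar N=N-|U|m$, and put $\Lambda=\log(2\ell)$.

\subsection{Linear estimates}

We begin with a conditional form of a standard mixingale inequality; compare \cite{McL,PU}.

\begin{lemma}\label{lem:mart}
Suppose that $0<h-t\le3\ell$ for all $t\in U$, and that $\xi_t$ is a bounded $\F_t$-measurable random vector. Then
\[
\Bigl(\E_h\Bigl|\sum_{t\in U}(\xi_t-\E_h\xi_t)\Bigr|^2\Bigr)^{1/2}\le\sum_k\Bigl((k+1)\sum_{t\in U,\,t+k<h}\E_h|\E_{t+k}\xi_t|^2\Bigr)^{1/2},
\]
where $k$ runs over the $O(\Lambda)$ values $0,1,2,4,8,\dots$ below $3\ell$. Moreover, if $\xi_t=\xi\circ\sigma^t$ then
\begin{equation}\label{eq:mart}
\E\Bigl|\sum_{t\in U}\xi_t\Bigr|^2\lesssim\ell\Lambda^2\max_{0\le k\le3\ell}(k+1)\E|\E_k\xi|^2.
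\end{equation}
\end{lemma}

\begin{proof}
Let $k'=\max\{1,2k\}$ and $d_{t,k}=\E_{\min\{t+k,h\}}\xi_t-\E_{\min\{t+k',h\}}\xi_t$. Then $\xi_t-\E_h\xi_t=\sum_kd_{t,k}$. For fixed $k$, the terms $d_{t,k}$ and $d_{t',k}$ are orthogonal given $\F_h$ when $t'-t\ge k'-k$. Splitting $U$ into residue classes modulo $k'-k\le k+1$ gives
\[
\E_h\Bigl|\sum_td_{t,k}\Bigr|^2\le(k+1)\sum_t\E_h|d_{t,k}|^2.
\]
Now $d_{t,k}=0$ if $t+k\ge h$, and otherwise $\E_h|d_{t,k}|^2\le\E_h|\E_{t+k}\xi_t|^2$. This proves the first statement. For \eqref{eq:mart}, take $h=\min U+2\ell$ and note that $\E|\sum_t\E_h\xi_t|^2\le\ell^2\E|\E_\ell\xi|^2$.
\end{proof}

For $p>1$ define $Q(v)=\sum_\iota m_\iota^{1/q}v_\iota^2$. Given $k$, write $v=v^{\rm lo}+v^{\rm hi}$, where $v^{\rm lo}$ keeps the coordinates with $m_\iota\le(k+1)^{-p}$. Then
\begin{equation}\label{eq:split}
(k+1)\sum_\iota m_\iota(v^{\rm lo}_\iota)^2\le Q(v),\qquad(k+1)|v^{\rm hi}|^2\le(k+1)^pQ(v).
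\end{equation}

\begin{lemma}\label{lem:var}
Let $e$ be a counter of rate $p$.
\begin{enumerate}
\item[(a)] If $p\le1$, then $\E|\bar N|^2\lesssim\ell^{2-p}\Lambda^2$.
\item[(b)] If $p>1$ and $v$ is a fixed vector, then $\E\ip{\bar N}v^2\lesssim\ell\Lambda^2Q(v)$.
\item[(c)] If $p>1$ and $c_\iota\ge0$, then $\E\sum_\iota c_\iota\bar N_\iota^2\lesssim\ell\Lambda^2\bigl(\sum_\iota c_\iota^qm_\iota\bigr)^{1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an application of \eqref{eq:mart}, and (a) is immediate. Let $\zeta=\E_ke-m$. For (b), we have
\[
\E\ip\zeta{v^{\rm lo}}^2\le\sum_\iota m_\iota(v_\iota^{\rm lo})^2,\qquad\E\ip\zeta{v^{\rm hi}}^2\le A(k+1)^{-p}|v^{\rm hi}|^2.
\]
So $(k+1)\E\ip\zeta v^2\lesssim Q(v)$ by \eqref{eq:split}.

For (c), let $M=(\sum c_\iota^qm_\iota)^{1/q}$, which we may assume positive, and let $t=(k+1)^{p-1}M$. For the indices with $c_\iota>t$ we use $\E\zeta_\iota^2\le m_\iota$, and for the others we use the rate. Since $(p-1)(q-1)=1$,
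\[
(k+1)\E\sum_\iota c_\iota\zeta_\iota^2\le(k+1)t^{1-q}M^q+At(k+1)^{1-p}=(1+A)M.\qedhere
\]
\end{proof}

\subsection{The bilinear estimate}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:block}
Let $e,e'$ be counters of rate $p>1$. Put $\gamma=\ip m{m'}$ and $w=\bigl(\sum_\iota m_\iota^{p+1}+m_\iota'^{\,p+1}\bigr)^{1/p}$. Let $U'$ be an interval of at most $\ell$ times starting at $h$, where $\ell\le h-t\le3\ell$ for all $t\in U$. Then $N'=\sum_{t\in U'}e'_t$ satisfies
\[
\E\bigl|\ip N{N'}-|U||U'|\gamma\bigr|\lesssim\Lambda^2\Bigl(\ell^{(3-p)/2}+\ell\gamma^{1/(2q)}\bigl(1+\sqrt{\ell w}\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
We use Hoeffding's decomposition
\begin{equation}\label{eq:hoef}
\ip N{N'}-|U||U'|\gamma=|U'|\ip{\bar N}{m'}+|U|\ip m{\bar N'}+\ip{\bar N}{\bar N'}.
\end{equation}
By H\"older's inequality, $Q(m')=\sum(m_\iota m'_\iota)^{1/q}m_\iota'^{\,(p+1)/p}\le\gamma^{1/q}w$. So by Lemma~\ref{lem:var}(b) the first term has $L^1$ norm $O(\Lambda\ell^{3/2}\gamma^{1/(2q)}w^{1/2})$. The same holds for the second.

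For the third term, let $v=\bar N'$ and $f=\E_h\bar N$. Both are $\F_h$-measurable. Lemma~\ref{lem:var}(c) for $e'$ and the rate of $e$ give
\begin{equation}\label{eq:vf}
\E Q(v)\lesssim\ell\Lambda^2\gamma^{1/q},\qquad\E|v|^2\lesssim\ell\Lambda^2,\qquad\E|f|^2\le A\ell^{2-p}.
\end{equation}
Call an index $\iota$ \emph{bad} if $f_\iota>\ell m_\iota$, and let $\tilde v$ be $v$ with its bad coordinates set to zero. For bad $\iota$ we have $\E_h|\bar N_\iota|\le f_\iota+2\ell m_\iota\le3f_\iota$. Hence
\[
\E_h\bigl|\ip{\bar N}v-\ip{\bar N-f}{\tilde v}\bigr|\le4|f||v|,
\]
and the right hand side has expectation $O(\Lambda\ell^{(3-p)/2})$ by \eqref{eq:vf}.

It remains to bound $\ip{\bar N-f}{\tilde v}=\sum_{t\in U}(\xi_t-\E_h\xi_t)$, where $\xi_t=\ip{e_t-m}{\tilde v}$. Fix $k$ and split $\tilde v$ as in \eqref{eq:split}. If $\iota$ is not bad then $\E_hN_\iota\le2\ell m_\iota$, so
\[
\sum_{t\in U}\E_h\ip{e_t-m}{\tilde v^{\rm lo}}^2\le2\sum_\iota(\E_hN_\iota+\ell m_\iota)(\tilde v_\iota^{\rm lo})^2\le6\ell\sum_\iota m_\iota(\tilde v_\iota^{\rm lo})^2.
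\]
We apply Jensen's inequality to the low part and the Cauchy--Schwarz inequality to the high part. By \eqref{eq:split}, this gives
\[
(k+1)\sum_{t\in U,\,t+k<h}\E_h|\E_{t+k}\xi_t|^2\le Q(v)(12\ell+2G_k),
\]
where $G_k=(k+1)^p\sum_{t\in U,\,t+k<h}\E_h|\E_{t+k}e_t-m|^2$. As $\E G_k\le A\ell$, Lemma~\ref{lem:mart}, the Cauchy--Schwarz inequality and \eqref{eq:vf} yield
\[
\E|\ip{\bar N-f}{\tilde v}|\lesssim\Lambda\bigl(\ell\,\E Q(v)\bigr)^{1/2}\lesssim\Lambda^2\ell\gamma^{1/(2q)}.\qedhere
\]
\end{proof}

For an integer $L\ge1$, call a pair $0\le i<j<n$ \emph{separated} if $\lfloor j/L\rfloor-\lfloor i/L\rfloor\ge2$. At most $2nL$ pairs are not separated.

\begin{corollary}\label{cor:far}
Let $e,e'$ be counters of rate $p>1$ with $|m|^2,|m'|^2\le g$, and put $z=ng^{1/\kappa}$. Then
\[
\E\Bigl|\sum_{(i,j)\text{ separated}}\bigl(\ip{e_i}{e'_j}-\gamma\bigr)\Bigr|\lesssim(\log n)^3\Bigl(nL^{(1-p)/2}+n^2g\bigl(z^{-1}+z^{-1/2}\bigr)\Bigr).
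\]
\end{corollary}

\begin{proof}
Assign to each separated pair the largest $\ell\in\{L,2L,4L,\dots\}$ such that $\lfloor j/\ell\rfloor-\lfloor i/\ell\rfloor\ge2$. This difference is then $2$ or $3$. So the pairs assigned to a given $\ell<n$ form a disjoint union of $O(n/\ell)$ products $U\times U'$ as in Proposition~\ref{prop:block}. Sum that proposition over these products and over the $O(\log n)$ values of $\ell$. The result follows from $\gamma\le g$, $w\le2g^{1/\kappa}$ and $1/(2q)=1-1/\kappa$.
\end{proof}

\section{The two orbit case}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (a) and (b), by Lemma~\ref{lem:mono} and Markov's inequality it suffices to show that $\E|\hat S_n(r)-n^2\Gamma|/(n^2\Gamma)$ is polynomially small, where $\Gamma=\Gamma(r)$. We work on the product system. Each matching gives a counter $e$ depending on $x$ and a counter $e'$ depending on $y$. With $N,N'$ the sums of these over $[0,n)$, the count $\hat S_n(r)$ lies between the sum of $\ip N{N'}$ over the inner matchings and the sum over all matchings. The outer ones contribute at most $n\Gamma$ in expectation. Since there are $O(\log n)$ matchings, it is enough to show for each inner one that
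\[
\mathcal E=\E\bigl|\ip N{N'}-n^2\gamma\bigr|/(n^2\Gamma)
\]
is polynomially small.

(a) The case $p=\infty$ follows from that of large finite $p$, after halving $\eps$. Since $\Gamma\le3\Gamma_*$, the hypothesis gives $\Gamma\gtrsim n^{\eps-\kappa}$. Suppose first that $p\le1$. By \eqref{eq:hoef} and \eqref{eq:mnorm},
\begin{equation}\label{eq:CS}
|\ip N{N'}-n^2\gamma|\le n\Gamma_*^{1/2}(|\bar N|+|\bar N'|)+|\bar N||\bar N'|.
\end{equation}
Lemma~\ref{lem:var}(a) then gives
\[
\mathcal E\lesssim(\log n)^2\bigl(n^{-p/2}\Gamma_*^{1/2}+n^{-p}\bigr)/\Gamma\lesssim n^{-\eps/2}(\log n)^2.
\]

Now let $p>1$. By independence and invariance, the law of $(N,N')$ does not change if $N'$ is summed over $[2n,3n)$ instead. So Proposition~\ref{prop:block} applies, and since $\gamma\le\Gamma$,
\begin{equation}\label{eq:E}
\mathcal E\lesssim(\log n)^2\Bigl(\frac1{n^{(p+1)/2}\Gamma}+\frac1{n\Gamma^{1/\kappa}}+\Bigl(\frac w{n\Gamma^{2/\kappa}}\Bigr)^{1/2}\Bigr).
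\end{equation}
As $(p+1)/2\ge\kappa$ and $w\le2\Gamma_*^{1/\kappa}$, all three terms are polynomially small. The statement about $(\hat P_\beta)$ follows because $\Gamma(r)^2/\Gamma_*(r)=r^{C_{\max}+o(1)}$.

(b) Delete from the inner matchings every rectangle with $\max\{m_\iota,m'_\iota\}>n^{1-\eps}\Gamma$. If $(x,y)$ lies in an inner rectangle $I\times J$, then $J\subset B(x,r)$ and $I\subset B(y,r)$. So the deleted rectangles have total measure at most $\Gamma\Delta(r,n^{1-\eps})\le n^{-\eps}\Gamma$, and their expected contribution is negligible. What remains of each matching has $w\le2n^{1-\eps}\Gamma$, and hence
\[
w/(n\Gamma^{2/\kappa(p)})\le2n^{-\eps}\Gamma^{-1/p}\le2n^{-\eps+2/p}.
\]
So \eqref{eq:E} is polynomially small if we use a large enough finite $p$.

(c) Let $t=n^{1+\eps}$ and $r=r_n$. By Markov's inequality, the set $\{x:\mu_2(B(x,r))>t\Gamma\}$ has $\mu_1$-measure at most $1/t$, and likewise with the indices exchanged. With probability at least $1-2n/t$, both orbit segments avoid the respective sets. The expectation of $\hat S_n(r)$ over this event is at most $n^2\Gamma(1-\Delta(r,t))$. Both claims now follow from Remark~\ref{rem:fail}.
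\end{proof}

\section{The one orbit case}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\Gamma=\Gamma_\mu(r)$ and $\eta=\eta(r)$. Again it suffices to show that $\E|S_n(r)-n^2\Gamma|/(n^2\Gamma)$ is polynomially small. We may assume $p<\infty$. Indeed, the conditions for $(\infty,\eps)$ imply those for $(p,\eps/2)$ when $p$ is large, because they give $n^{1-\eps}\Gamma\ge n^{-1}$.

Suppose that $p\le1$. The bound obtained from \eqref{eq:CS} did not use independence. Applying it to every inner and outer matching gives
\[
\E|S_n(r)+n-n^2\Gamma|\lesssim n^{2-\eps/2}(\log n)^3\,\Gamma+n\Gamma.
\]
This suffices, since $n\le n^{2-\eps}\Gamma$.

Suppose that $p>1$, and let $L=\lceil\eta^{-2/(p+1)}\rceil$. Then
\[
L\eta\le2\eta^\theta,\qquad L^{(1-p)/2}\le\eta^\theta,\qquad\eta^\theta\le n^{1-\eps}\Gamma.
\]
The pairs $i<j$ which are not separated contribute at most $2nL\eta\le4n^{2-\eps}\Gamma$ to $\E S_n(r)/2$. As $\Gamma\le\eta$, they contribute no more than this to $\binom n2\Gamma$.

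The number of separated pairs with $|T^ix-T^jx|\le r$ lies between the sum of $\sum_{\text{separated}}\ip{e_i}{e'_j}$ over the inner matchings and the same sum over all matchings. In both cases the values of $\gamma$ add up to $\Gamma(1+O(1/n))$. We apply Corollary~\ref{cor:far} to each matching with $g=\Gamma$, so that $z\ge n^{\eps/\kappa}$. Altogether,
\[
\E|S_n(r)-n^2\Gamma|\lesssim n^2\Gamma(\log n)^4\bigl(n^{-\eps}+n^{-\eps/(2\kappa)}+n^{-1}\bigr).
\]

Finally, for $r=s/n^\beta$ we have $\Gamma\ge n^{-\beta\overline C_\mu-o(1)}$ and $\eta\le n^{-\beta D_\mu+o(1)}$. So \eqref{eq:range} implies our two conditions for large $n$, with an $\eps$ that does not depend on $s$.
\end{proof}

\section{Applications and counterexamples}\label{sec:apps}

Let $\mathcal C$ be the Cantor set of points whose base $4$ digits are all $0$ or $3$. We identify its points with binary sequences. Two points of $\mathcal C$ are within distance $4^{-k}$ if their first $k$ digits agree. Otherwise they are at least $2\cdot4^{-k}$ apart.

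\subsection{Two Bernoulli measures}\label{ssec:bern}

Let $T_1=T_2$ be the shift on $\mathcal C$, and let $\mu_i$ be the Bernoulli measure with positive weights $a^i=(a^i_0,a^i_1)$. These systems are exponentially mixing. Put $\lambda=\sum_ja^1_ja^2_j$, $c_j=a^1_ja^2_j/\lambda$ and $H_i=\sum_jc_j\log(c_j/a^i_j)$.

\begin{corollary}
Property $(\hat P_\beta)$ holds for $\beta<\beta_*$ and fails for $\beta>\beta_*$, where
\[
\beta_*=\frac{\log4}{\max\{\frac12\log(1/\lambda),H_1,H_2\}}.
\]
\end{corollary}

\begin{proof}
Let $4^{-k}\le r<4^{1-k}$, so that $\Gamma(r)\asymp\lambda^k$. In $\mathcal C^2$, the strip $\mathcal D_r$ is contained in the set where the first $k-1$ digits agree, which has comparable measure. Conditioned on this set, the common digits $x_l$ are i.i.d.\ with law $c$. Moreover
\[
\mu_2(B(x,r))/\Gamma(r)\asymp\prod_{l<k}c_{x_l}/a^1_{x_l},
\]
and similarly for $\mu_1(B(y,r))$. By Hoeffding's inequality, $\Delta(r,e^{kH})$ is exponentially small in $k$ if $H>\max H_i$, and it tends to $1$ if $H<\max H_i$. For $r=s/n^\beta$ we have $k=\beta\log n/\log4+O(1)$. Now apply Theorem~\ref{thm:A}(b) and (c).
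\end{proof}

Take $a^1=(\frac12,\frac12)$, so that $2/C_{\mu_1,\mu_2}=4$. If $a^2=(\frac14,\frac34)$ then $\beta_*=4$, whereas $2/C_{\max}\approx3.03$. If $a^2=(\frac1{20},\frac{19}{20})$ then $\beta_*\approx2.80$. This is a counting counterpart of the phase transition found by Arratia and Waterman \cite{AW} for longest matches.

\subsection{Manneville--Pomeau maps}

We prove Theorem~\ref{thm:D} by inducing, as is done for shortest distances in \cite{RT}. Let $Y=(1/2,1]$, $\bar\mu=\mu/\mu(Y)$ and $\nu=\bar\mu|_Y$. Let $F=T^\tau$ be the first return map to $Y$. For $j\ge0$ let $\phi_j$ be the $j$th iterate of the inverse of the left branch of $T$, restricted to $Y$. We call $Z_j=\phi_j(Y)$ \emph{level $j$}. We use the following standard facts; see \cite{LSV}, \cite[Section 6]{Y} and \cite{Ry}.
\begin{itemize}
\item The density of $\mu$ is $\asymp x^{-\alpha}$. We have $x\asymp(j+1)^{-1/\alpha}$ on $Z_j$, and $\phi_j'\asymp|Z_j|\asymp(j+1)^{-1-1/\alpha}$.
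\item The branches of $F^k$ are onto $Y$, with distortion bounded uniformly in $k$.
\item The transfer operator $\mathcal L$ of $(F,\nu)$ is bounded on $BV$, and $(F,\nu)$ has exponential mixing for $BV$ against $L^\infty$.
\end{itemize}
It follows that $\Gamma=\Gamma_\mu(r)$ is comparable to $r$, $r\log(1/r)$ or $r^{2-2\alpha}$, according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. We put $\bar\Gamma=\Gamma/\mu(Y)^2$.

For $y\in Y$, \emph{excursion $i$} consists of the points $\phi_j(F^{i+1}y)$ with $0\le j<\tau(F^iy)$. The first $n$ excursions make up the first $\tau_n=\sum_{i<n}\tau(F^iy)$ points of the $T$-orbit of $x=2y-1$. The law of $x$ under $\nu$ is equivalent to $\mu$, and $\tau_n\sim n/\mu(Y)$ almost surely. Let $\tilde S_n(r)=S_{\tau_n}(r)$. By monotonicity, $(P_\beta)$ follows if, for some $0<\beta_1<\beta<\beta_2$, almost surely
\begin{equation}\label{eq:induced}
\tilde S_n(r)\sim n^2\bar\Gamma\qquad\text{uniformly for }n^{-\beta_2}\le r\le n^{-\beta_1}.
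\end{equation}

Given disjoint intervals $I_\iota$, the \emph{level $j$ counter} on $(Y,F,\nu)$ has coordinates $\1\{\tau>j,\ \phi_j\circ F\in I_\iota\}$. By Kac's formula its mean is $(\bar\mu(I_\iota\cap Z_j))_\iota$. In particular $\nu(\tau>j)\asymp(j+1)^{-1/\alpha}$. This counter has every finite rate, with constants independent of $j$ and of the intervals. To see this, apply Lemma~\ref{lem:l2} to $\Theta=F+\1_{\{\tau\le j\}}$. Each set $\{\Theta\le x\}$ is a disjoint union of two sets $Y'\cap F^{-1}I$, with $Y'$ and $I$ intervals. The functions $\mathcal L\1_{Y'\cap F^{-1}I}=\1_I\mathcal L\1_{Y'}$ are uniformly bounded in $BV$, so exponential mixing applies.

Call two points \emph{close} if they are within distance $r$. The proof of the next lemma uses a monotonicity argument as in \cite[Lemma 3.4]{HNT}.

\begin{lemma}\label{lem:MP}
The expected number of close pairs formed by the level $j$ point of excursion $0$ together with
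\begin{enumerate}
\item[(a)] a point of excursion $0$ of lower level is $O(r(j+1))$;
\item[(b)] a point of excursion $k$ is $O(r(j+1)^{1-1/\alpha})$, uniformly in $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consecutive points of an excursion at levels at most $j$ are $\gtrsim(j+1)^{-1-1/\alpha}$ apart. So there are $O(r(j+1)^{1+1/\alpha})$ such pairs, and there are none unless $\tau>j$.

(b) Fix a level $j'$ within distance $r$ of $Z_j$. Consider a branch of $F^{k+1}$ on which $\tau>j$ and $\tau\circ F^k>j'$. On this branch, $x'=\phi_{j'}(F^{k+1}y)$ is the image of $x=\phi_j(Fy)$ under a fixed iterate of $T$. This iterate uses the right branch of $T$ at least once, so $dx'/dx\ge2$. Hence $|x'-x|\le r$ confines $x'$ to an interval of length at most $4r$. By bounded distortion, this happens on a proportion $O(\min\{1,r/|Z_{j'}|\})$ of the branch, and these branches have total measure $O(\mu(Z_j)\mu(Z_{j'}))$.

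Now $\mu(Z_{j'})\min\{1,r/|Z_{j'}|\}$ is comparable to the measure of a subinterval of $Z_{j'}$ lying within $2r$ of an endpoint of $Z_j$. The $2r$-neighbourhood of a point $x$ has measure $O(rx^{-\alpha})$. So summing over $j'$ gives $O(\mu(Z_j)\,r(j+1))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $\alpha<1/2$ and $\beta\ge2$, then $(P_\beta)$ fails for small $s$ by Remark~\ref{rem:fail}. Four cases remain. In the first two we prove \eqref{eq:induced} using Lemma~\ref{lem:mono}.

\textbf{Case 1: $\alpha<1/2$, $\beta<2$.} Take $\beta_2<2$, and then $p\ge5$ with $\kappa(p)>\beta_2$. For a small $\eps<\alpha\beta_1$ put $J=n^{\alpha+\eps}$, $H=n^\eps$ and $L=\lceil\sqrt n\rceil$. Outside an event of probability $O(nJ^{-1/\alpha})$, no level above $J$ occurs in the first $n$ excursions. By Lemma~\ref{lem:MP} we have the following bounds for expected numbers of close pairs.
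\begin{itemize}
\item Pairs in a single excursion, at levels up to $J$: $O(nrJ^2)$.
\item Pairs from two different excursions whose indices are not separated: $O(nLr)$.
\item Pairs from different excursions with a point at level $H$ or above: $O(n^2rH^{2-1/\alpha})$. Here we use that both points then have level $\gtrsim H$, since $r\le H^{-1/\alpha}$.
\end{itemize}
For small $\eps$, each of these is polynomially small relative to $n^2r$. The part of $\mathcal D_r$ with a coordinate at level $H$ or above has measure $O(rH^{2-1/\alpha})$, which is also negligible.

This leaves pairs from separated excursions with both levels below $H$. We apply Corollary~\ref{cor:far} with $g=\bar\Gamma$ to every matching and every pair of such levels. Relative to $n^2r$, the total expected error is
\[
O\Bigl(n^{2\eps}(\log n)^4\bigl(n^{\beta_2-2}+n^{-(1-\beta_2/\kappa)/2}\bigr)\Bigr).
\]
This is polynomially small if $\eps$ is small, and \eqref{eq:induced} follows.

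\textbf{Case 2: $\alpha\ge1/2$, $\beta<1$.} Take $\beta_2<1$. Then $n\Gamma^{1/2}\gtrsim n^{\alpha+c}$, where $c=(1-\alpha)(1-\beta_2)$. For one side of a matching, let $N$ count the visits of the first $n$ excursions to its intervals, and let $\bar N=N-\E N$. We split $N$ by level. For levels $j\le n^\alpha$ we use Lemma~\ref{lem:var}(c) with $c_\iota=1$, and for the others we use the triangle inequality. This gives
\[
\E|\bar N|\lesssim\sqrt n\log n\sum_{j\le n^\alpha}(j+1)^{-1/(2q\alpha)}+n\sum_{j>n^\alpha}j^{-1/\alpha}\lesssim n^{\alpha+1/(2p)}\log n.
\]
Take $p>1/c$. Outside an event of polynomially small probability, $|\bar N|\le n^{1-c/4}\Gamma^{1/2}$ for both sides of every matching. Then \eqref{eq:CS}, with $\bar\Gamma$ in place of $\Gamma_*$, gives $\tilde S_n(r)+\tau_n=n^2\bar\Gamma(1+O(n^{-c/4}\log n))$. Since $\E\tau_n\asymp n\lesssim n^{2-2c}\Gamma$, we obtain \eqref{eq:induced}.

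\textbf{Case 3: $\alpha\ge1/2$, $\beta=1$.} We adapt the argument given for $\alpha>1/2$ in \cite{BT}. Let $t_i=(i\log i\log\log i)^\alpha$ and $E_i=\{\tau\circ F^i>t_i\}$ for large $i$. Then $\sum\nu(E_i)=\infty$, and $\nu(E_i\cap E_{i'})\lesssim\nu(E_i)\nu(E_{i'})$ for $i\ne i'$ by bounded distortion. By the Kochen--Stone lemma \cite{KS}, infinitely many $E_i$ occur with positive probability. On $E_i$, excursion $i$ has $\gtrsim t_i$ points in an interval of length $O(t_i^{-1/\alpha})=o(1/i)$. At the time $n=\tau_{i+1}\asymp i$ we therefore have $S_n(1/n)\gtrsim t_i^2$. As $t_i^2/(n^2\Gamma_\mu(1/n))\to\infty$, property $(P_1)$ fails.

\textbf{Case 4: $\alpha\ge1/2$, $\beta>1$.} Let $r\asymp n^{-\beta}$ and $J=n^\alpha(\log n)^{1/4}$. Let $E_n$ be the event that no level above $J$ occurs in the first $n$ excursions, so that $\nu(E_n)\to1$. We count close pairs at levels up to $J$. By Lemma~\ref{lem:MP}, those in a single excursion, or in excursions at most $\sqrt n$ apart, have expected number
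\[
O\bigl(nrJ^2+n^{1/2+2\alpha}r(\log n)^2\bigr)=o(n^2\Gamma).
\]
For the others we apply \eqref{eq:cov}, with $p$ large, to every matching and every pair of levels. The levels above $J$ form an interval $(0,\zeta]$ with $\zeta=n^{-1+o(1)}$, and we obtain
\[
\E\bigl(\tilde S_n(r)\1_{E_n}\bigr)\le n^2(\bar\mu\times\bar\mu)\bigl(\mathcal D_r\setminus[0,\zeta]^2\bigr)+o(n^2\Gamma).
\]
The set $\mathcal D_r\cap[0,\zeta]^2$ has measure $\gtrsim r^{2-2\alpha}$ if $\alpha>1/2$, and $\gtrsim r\log(\zeta/r)$ if $\alpha=1/2$. In both cases this is $\gtrsim\Gamma$. So the expectation is at most $(1-c)n^2\bar\Gamma$ for some $c>0$ and all large $n$.

On the other hand, let $n'=\lfloor(1-\delta)n/\mu(Y)\rfloor$ and $r=n'^{-\beta}$, with $0<\delta<1/2$. If $(P_\beta)$ held, then almost surely $\tilde S_n(r)\ge S_{n'}(r)\sim(1-\delta)^2n^2\bar\Gamma$ for large $n$. For small $\delta$ this contradicts Fatou's lemma.
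\end{proof}

\subsection{Counterexamples}

We now prove Theorem~\ref{thm:C}. If $p=\infty$ and $b>2$, the shift on $\mathcal C$ with equal weights will do for both parts. It has $C_\mu=D_\mu=1/2$, and $n^2\Gamma_\mu(n^{-\beta})\to0$.

Next we prove (b) for $1<p<\infty$. The Manneville--Pomeau map with $\alpha=1/(p+1)$ has $a(k)\lesssim k^{-(1-\alpha)/\alpha}=k^{-p}$ by \cite[Proposition 1.16]{DGM}. Conjugating it by $x\mapsto x^2$ does not change $a(k)$. The new measure $\mu'$ has density $\asymp x^{-(1+\alpha)/2}$, so
\[
\Gamma_{\mu'}(r)\asymp r^{1-\alpha}\asymp\mu'([0,r])^2,\qquad C_{\mu'}=1-\alpha=\kappa/2.
\]
Thus $b>\kappa$ means $\beta>2$. The set of points outside $[0,r]$ which are mapped into it has measure $O(\sqrt r)$. So for $r=n^{-\beta}$, with probability tending to one neither orbit meets $[0,r]$ before time $n$. The square $[0,r]^2$ carries a fixed proportion of $\Gamma_{\mu'}(r)$, and $(\hat P_\beta)$ fails by Remark~\ref{rem:fail}.

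The remaining cases come from a single construction, in which $\beta=2b$.

\subsubsection{The construction}

We build the digits of a point of $\mathcal C$ in blocks $j=1,2,\dots$. Let $\omega^j_t$, for $j\ge1$ and $t\ge0$, be independent infinite strings of fair bits. They form a probability space $\Omega$, on which $\sigma$ shifts $t$. Block $j$ has parameters $u,v,L,M$, and we suppress their dependence on $j$. From $\omega^j_t$ we extract the following independent variables:
\begin{itemize}
\item a \emph{key} $\mathsf K_t$ and a \emph{padding} $\mathsf P_t$, uniform binary words of lengths $u$ and $u^2$;
\item a uniform word $\mathsf U_t$ and a uniform non-zero word $\mathsf V_t$, both of length $v$;
\item a \emph{switch} $\mathsf s_t\in\{0,1\}$ with $\P(\mathsf s_t=0)=2^{-v}$, and a \emph{priority}, uniform on $[0,1]$.
\end{itemize}
Let $R(t)$ be the time in $[t,t+L]$ of highest priority, so that $\P(R(t+1)\ne R(t))\le2/L$. Let $\nx(t)$ be the first time in $(t,t+M]$ with the same key as $t$, if there is one. We define a word $\mathsf W_t$ in one of three ways, with addition taken bitwise modulo $2$. In Types II and III we set $\mathsf W_t=\mathsf U_t$ when $\nx(t)$ does not exist.

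\textbf{Type I}, for $p\le1$ and $b>p$. Put $\mathsf W_t=\mathsf U_{R(t)}$, with $v=\lceil\sqrt u\rceil$, $L=\lfloor2^{u/p}\rfloor$ and $M=0$.

\textbf{Type II}, for $p>1$, $d<1$ and $b(1-\theta d)>1$. Increasing $d$ slightly, we may assume $d>0$. Put $\mathsf W_t=\mathsf U_{\nx(t)}$, with $v=\lceil u(1-d)/d\rceil$ and $L=0$. Take $M=\lfloor2^{2u/(p+1)}\rfloor$ if $p<\infty$, and $M=u$ if $p=\infty$.

\textbf{Type III}, for $1<p<\infty$ and $b>\kappa$. Choose $\eps>0$ with $b>1+\eps$ and $b+b/p>2+\eps$. Put $\mathsf W_t=\mathsf U_{\nx(t)}+\mathsf s_{R(t)}\mathsf V_t$, with
\[
v=\Bigl\lceil\frac{b-1-\eps}{1+\eps}\,u\Bigr\rceil,\qquad L=\lfloor2^{(u+v)/p}\rfloor,\qquad M=\lfloor2^{u/(1+\eps/2)}\rfloor.
\]
If $p>1$ and $b(1-\theta)>1$ then $p<\infty$ and $b>(p+1)/2\ge\kappa$. So the three types cover all the remaining cases.

Enumerate all the bits of all the $\omega^i_t$ so that the $j$th bit has $i,t\le j$. Block $j$ is the word $\mathsf K_0\mathsf W_0\mathsf P_0$ followed by the $j$th bit, which we call a \emph{storage digit}. We let $u=u_j$ grow so fast that $M_j^*=\max\{L,M\}$ is increasing and at least $j$, and that the total length $g$ of the earlier blocks is at most $\log\log u$.

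Concatenating the blocks defines a Borel map $\pi:\Omega\to\mathcal C$, which is injective because of the storage digits. Let $X=\pi(\Omega)$, $T=\pi\sigma\pi^{-1}$ and $\mu=\pi_*\P$. Then $\F_k$ is generated by the $\omega^i_t$ with $t\ge k$, and block $j$ of $T^tx$ begins with $\mathsf K_t\mathsf W_t\mathsf P_t$.

\subsubsection{Dimension and early returns}

In each type, $\mathsf W_0$ is uniform and independent of the keys and paddings. So the digits of $x$ other than the storage digits are independent fair bits. Every cylinder of depth $l$ therefore has measure at most $2^{-l+o(l)}$. As there are $2^l$ of them, $C_\mu=1/2$.

For $k\ge1$, the keys and paddings of $x$ are independent of those of $T^kx$. They make up a proportion at least $1-o(1)$ of the first $l$ digits in Type I, and at least $d-o(1)$ in Type II. So $D_\mu\ge1/2$ in Type I and $D_\mu\ge d/2$ in Type II.

In Type III, note that $\mathsf W_k$ involves neither $\mathsf U_0$ nor $\mathsf V_0$. So given the keys, the first $i$ digits of $\mathsf W_0$ and $\mathsf W_k$ agree with probability at most $2^{-v}+2^{1-i}\le3\cdot2^{-i}$. Different blocks are independent apart from their storage digits, so again $D_\mu\ge1/2$.

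\subsubsection{The mixing rate}

Let $M^*_{j-1}<k\le M^*_j$. The blocks of $x$ before block $j$ are independent of $\F_k$ and $(\omega^j_t)_t$ taken together. Let $\delta_k$ be the maximum, over keys $z$, of the expected total variation distance between the uniform law and the law of $\mathsf W_0$ given $\F_k$ and $\mathsf K_0=z$.

Fix $x^*\in\mathcal C$, and split the event $\{x\le x^*\}$ into three parts.
\begin{itemize}
\item The first digit at which $x$ and $x^*$ differ comes before $\mathsf W_0$. This part is independent of $\F_k$.
\item The first difference lies in $\mathsf W_0\mathsf P_0$. This forces the value of $\mathsf K_0$. So the conditional probability given $\F_k$ is within $2^{-u}\delta_k$ of a constant in $L^1$.
\item In the remaining part the value of $\mathsf P_0$ is forced, so its probability is at most $2^{-u^2}$.
\end{itemize}
Hence $a(k)\lesssim2^{-u}\delta_k+2^{-u^2}$. The last term is negligible, since $k\le2^{O(u)}$.

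In Type I we have $2^{-u}\le L^{-p}\le k^{-p}$.

In Type II, $\mathsf W_0$ is conditionally uniform unless $z$ is one of $\mathsf K_k,\dots,\mathsf K_M$. So $2^{-u}\delta_k\le M4^{-u}$. This is at most $k^{-p}$, or at most $2^{-k}$ when $p=\infty$.

In Type III, suppose first that $k>L$. Then $\mathsf s_{R(0)}\mathsf V_0$ is uniform, and it is independent of $\F_k$, the keys and the words $\mathsf U_t$ taken together. So $\delta_k=0$. For $k\le L$, condition on everything except $\mathsf U_0$ and $\mathsf V_0$. Unless $\mathsf s_{R(0)}=0$, the law of $\mathsf W_0$ is within $2^{-v}$ of uniform. So $2^{-u}\delta_k\le2^{1-u-v}\le2k^{-p}$.

Thus in every case the system has the required mixing rate.

\subsubsection{Failure of convergence}

For each large $j$, let $l=g+u+v$ and choose $n$ so that $r=n^{-\beta}$ satisfies $4^{-l}\le r<2\cdot4^{-l}$. Then $n^b\asymp2^l$, and two points are close exactly when their first $l$ digits agree. Also $\Gamma=\Gamma_\mu(r)$ satisfies $2^{-l}\le\Gamma\le2^{-u-v}$. By Remark~\ref{rem:fail} we may assume that $n^2\Gamma\ge1/2$ for all large $j$.

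In Types II and III, consider times $s<t\le s+M$ with equal keys. Call them \emph{linked} if $\nx(s)=t$ and $\nx(t)$ does not exist. Given that their keys are equal, they fail to be linked with probability at most $2M2^{-u}=o(1)$.

\textbf{Types I and II.} Let $M'=n$ in Type I and $M'=\min\{M,n\}$ in Type II. Take $\lfloor n/M'\rfloor$ disjoint windows of length $M'$ in $[0,n)$. In each window choose $\lceil2^{-g}M'\rceil$ times $t$ at which $T^tx$ has the same first $g$ digits. This can be done independently of $(\omega^j_t)_t$.

Let $\Xi$ be the number of pairs of chosen times which lie in a common window and have equal keys. Given the choice, $\Xi$ is a sum of pairwise independent indicators, and
\[
\E\Xi\gtrsim4^{-g}nM'2^{-u},\qquad\frac{\E\Xi}{n^2\Gamma}\gtrsim4^{-g}2^v\frac{M'}n.
\]
The last expression tends to infinity. This is clear when $M'=n$, and otherwise $2^vM=n^{b(1-\theta d)+o(1)}$. In particular $\E\Xi\to\infty$, so $\Xi/\E\Xi\to1$ in probability.

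In Type I we have $L=n^{b/p+o(1)}$, so $\mathsf W_t$ is constant on $[0,n)$ with probability tending to one. All the pairs counted by $\Xi$ are then close. In Type II, linked pairs have $\mathsf W_s=\mathsf W_t$, and the expected number of unlinked pairs counted by $\Xi$ is $o(\E\Xi)$. In both types $S_n(r)/(n^2\Gamma)\to\infty$ in probability along our sequence, so $(P_\beta)$ fails.

For two independent orbits in Type I, the two constant words differ with probability tending to one. Then $\hat S_n(r)=0$, which proves (b) for $p\le1$.

\textbf{Type III.} Here $2^u=n^{1+\eps+o(1)}$, $2^v=n^{b-1-\eps+o(1)}$ and $L=n^{b/p+o(1)}$. Also $M\ge n$, and $M2^{-u}$ is polynomially small. Let $E_n$ be the event that $\mathsf s_{R(t)}=1$ for all $t<n$. By the choice of $\eps$,
\[
1-\P(E_n)\le(1+2n/L)2^{-v}\to0.
\]
On $E_n$, a close pair of times $s<t<n$ has equal keys, so $\mathsf W_s=\mathsf U_{\nx(s)}+\mathsf V_s$. It cannot be linked, because $\mathsf V_s\ne0$. For an unlinked pair, the equality $\mathsf W_s=\mathsf W_t$ prescribes $\mathsf V_s$ in terms of variables independent of it. Therefore
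\[
\E(S_n(r)\1_{E_n})\lesssim n^2\cdot2^{-u}\cdot M2^{-u}\cdot2^{-v}\le2^gM2^{-u}\,n^2\Gamma=o(n^2\Gamma).
\]
By Remark~\ref{rem:fail}, $(P_\beta)$ fails. This completes the proof of Theorem~\ref{thm:C}.\qed

\end{document}
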